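\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\def\ssm{{\smallsetminus}}
\def\eps{{\varepsilon}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\d{{\rm d}}
\def\ee{{\rm e}}
\def\ii{{\rm i}}
\def\id{{\rm id}}
\def\dbar{{\bar\partial}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}

\title{A Short Proof that Tips of Tongues are Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Banerjee, Buff, Canela and Epstein on the circle maps
\[F_\lambda(x):=2x+a+\frac b\pi\sin(2\pi x),\qquad \lambda=(a,b)\in\R/\Z\times(0,1).\]
The theorem says that near a parameter for which $F_\lambda^{\circ n}-\id$ has a triple zero, the parameters for which it has a multiple zero form an ordinary cusp. Our tools are Weierstrass preparation and Stokes' formula on a cylinder. The proof involves no singular values and no inverse branches, and it quotes no result from dynamics.
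\end{abstract}

\maketitle

\section*{Introduction}

The {\em double standard maps} of Misiurewicz and Rodrigues \cite{mr1} are the degree $2$ coverings of the circle $\R/\Z$ given by
\[F_\lambda(x):=2x+a+\frac b\pi\sin(2\pi x),\qquad \lambda=(a,b)\in\R/\Z\times[0,1].\]
A {\em tongue} is a component of the set of parameters for which some cycle on the circle is attracting. Each tongue is bounded by two curves along which the cycle has multiplier $1$. These curves meet at the {\em tip}, where three cycles collide.

Misiurewicz and Rodrigues found that for the tongue of period $1$, the two curves have order of contact $1/2$, and they asked about the other tongues \cite{mr1,mr2}. Banerjee, Buff, Canela and Epstein \cite{bbce} settled the question with the following result.

\begin{theorem}\label{theo:main}
Let $\lambda\in\R/\Z\times(0,1)$ and $n\geq1$ be such that $F_\lambda^{\circ n}-\id$ has a zero of multiplicity $3$ in $\R/\Z$. Then $\lambda$ has a neighborhood $W\subset\R/\Z\times(0,1)$ carrying real analytic coordinates $(\alpha,\beta):W\to\R^2$, both vanishing at $\lambda$, such that for $\mu\in W$,
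\[F_\mu^{\circ n}-\id\text{ has a multiple zero in }\R/\Z\quad\Longleftrightarrow\quad\beta^3(\mu)=\alpha^2(\mu).\]
\end{theorem}

The proof in \cite{bbce} begins by determining the asymptotic values of the complex extension $f$ of $F_\lambda$, in order to show that $f$ is of finite type. It then constructs the push-forward $f_*$ of nonintegrable quadratic differentials by this map of infinite degree, and shows that $\id-f_*$ is injective on a suitable space. Injectivity is converted into transversality by means of auxiliary vector fields at the critical points and critical values. That proof also uses a normal form at the cycle, and the fact that the critical points limit the number of nonrepelling cycles.

Here we do without these constructions. If transversality fails, a certain linear form supported on the cycle annihilates $1$ and $\ee^{\pm2\pi\ii z}$. Its Cauchy transform $\phi$ then decays so fast at the ends of the cylinder $\C/\Z$ that $q:=f'\phi$ still decays. Since $q$ is divisible by $f'$ by construction, Stokes' formula yields an invariance property of $q$ with no contribution from the critical points, and an area comparison shows that this is impossible. The same argument excludes a second cycle of multiplier $1$.

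Several ideas are borrowed. The reduction to a cubic polynomial follows \cite{bbce}. The area comparison (Lemma~\ref{lem:area}) is a dual form of Thurston's contraction principle \cite{dh}, as extended to multiple poles by Epstein \cite{e}, who used it to count cycles; the estimate on thin annuli is the one in \cite{bbce}. Building an explicit invariant quadratic differential out of a failure of transversality is the method of Levin \cite{l} and of Levin, Shen and van Strien \cite{lss} for rational maps. Our invariance property (Lemma~\ref{lem:stokes}) is a weak form of their equation $f_*q=q$, and testing quadratic differentials against $\dbar$ of vector fields is classical in Teichm\"uller theory. What we add is the route through the factorization $q=f'\phi$, on which $f_*$ never has to be defined.

In \S\ref{sec:coords}, we introduce $\alpha$ and $\beta$ and reduce the theorem to two assertions. In \S\ref{sec:der}, we express derivatives with respect to the parameter in terms of invariant linear forms. In \S\ref{sec:inj}, we show that such a form is determined by two of its values. Both assertions follow in \S\ref{sec:end}. Appendix~\ref{sec:stokes} recalls Stokes' formula in the form we use.

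\section*{Notation}

We regard $F_\mu$ as a holomorphic self-map of the cylinder $\TT:=\C/\Z$. The distance in $\TT$ is written $|z-y|$. Integrals over subsets of $\TT$ are taken with respect to area, and $\dbar:=\partial/\partial\bar z$.

Throughout, $\lambda=(a,b)$ and $n$ are as in Theorem~\ref{theo:main}, and $x\in\R/\Z$ is a triple zero of $F_\lambda^{\circ n}-\id$. We set
\[f:=F_\lambda,\qquad g:=f^{\circ n}\qquad\text{and}\qquad \dot g_v:=\frac{\d}{\d s}F_{\lambda+sv}^{\circ n}\Big|_{s=0}\quad\text{for }v\in\R^2.\]
The derivative $f'(z)=2+2b\cos(2\pi z)$ is positive on $\R/\Z$. The multiple zeros of $g-\id$ on the circle form the set
\[X:=\bigl\{y\in\R/\Z~;~g(y)=y\text{ and }g'(y)=1\bigr\}.\]
It is finite, because $g-\id$ is an analytic circle map of degree $2^n-1\neq0$. By the chain rule, it is a union of cycles of $f$.

\section{Unfolding the triple zero\label{sec:coords}}

In this section, we deduce Theorem~\ref{theo:main} from the following statement.

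\begin{proposition}\label{prop:two}
\leavevmode
\begin{enumerate}
\item The set $X$ is the cycle of $x$.
\item If $v\in\R^2$ satisfies $\dot g_v(x)=\dot g_v'(x)=0$, then $v=0$.
\end{enumerate}
\end{proposition}

The real analytic Weierstrass Preparation Theorem provides a neighborhood $W$ of $\lambda$ and an open interval $I\ni0$ such that
\[F_\mu^{\circ n}(x+t)-(x+t)=U(\mu,t)\,P_\mu(t)\quad\text{for }(\mu,t)\in W\times I.\]
Here $U$ is analytic and nowhere zero, $P_\mu$ is a monic real cubic depending analytically on $\mu$, and $P_\lambda(t)=t^3$. Completing the cube, we write
\[P_\mu(t)=(t-\gamma)^3-3\beta\,(t-\gamma)+2\alpha,\]
where $\alpha$, $\beta$ and $\gamma$ are real analytic functions of $\mu$ vanishing at $\lambda$. Differentiating at $\lambda$ in the direction $v$ gives
\[\dot g_v(x+t)=U(\lambda,t)\bigl(2\,\d\alpha(v)-3\,\d\beta(v)\,t\bigr)+O(t^2).\]
By assertion (2), $\d\alpha(v)=\d\beta(v)=0$ forces $v=0$. Hence $(\alpha,\beta)$ are coordinates on $W$, once $W$ is small enough.

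If $W$ is small enough, then for $\mu\in W$, every multiple zero of $F_\mu^{\circ n}-\id$ in $\R/\Z$ has an iterate in $x+I$. Indeed, let $\mu_j\to\lambda$ and let $y_j$ be such a zero for $\mu_j$. Along a subsequence, $y_j$ tends to a point $y\in X$. By assertion (1), $f^{\circ k}(y)=x$ for some $k$, so that $F_{\mu_j}^{\circ k}(y_j)\to x$ along this subsequence.

The iterates of a multiple zero are multiple zeros, and we may assume that the real roots of $P_\mu$ lie in $I$. Therefore $F_\mu^{\circ n}-\id$ has a multiple zero in $\R/\Z$ exactly when $P_\mu$ has a real multiple root. A multiple root of a real cubic is always real, so this happens exactly when the discriminant $108(\beta^3-\alpha^2)$ vanishes. This proves Theorem~\ref{theo:main}, given Proposition~\ref{prop:two}.

\section{Expressing the derivatives\label{sec:der}}

\subsection{Summing along orbits}

Let $\HH$ be the space of germs of holomorphic functions along $X$. We think of its elements as vector fields, and define operators $f^*$ and $S$ on $\HH$ by
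\[f^*\xi:=\frac{\xi\circ f}{f'}\qquad\text{and}\qquad S\xi:=\sum_{k=0}^{n-1}(f^*)^k\xi=\sum_{k=0}^{n-1}\frac{\xi\circ f^{\circ k}}{(f^{\circ k})'}.\]
Dividing the partial derivatives of $F_\lambda$ with respect to $a$ and $b$ by $f'$, we obtain
\[\vartheta_a(z):=\frac1{f'(z)}\qquad\text{and}\qquad\vartheta_b(z):=\frac{\sin(2\pi z)}{\pi f'(z)}.\]
For $v=(v_a,v_b)\in\R^2$, the chain rule reads
\begin{equation}\label{eq:chain}
\dot g_v=g'\cdot S(v_a\vartheta_a+v_b\vartheta_b).
\end{equation}

\subsection{Invariant linear forms}

Consider the linear forms $\ell:\HH\to\C$ which are linear combinations of the evaluations $\xi\mapsto\xi(y)$ and $\xi\mapsto\xi'(y)$, with $y\in X$. Let $\LL$ be the space of those which are invariant, meaning that
\[\ell(f^*\xi)=\ell(\xi)\quad\text{for all }\xi\in\HH.\]

\begin{lemma}\label{lem:forms}
The forms
\[A_y(\xi):=(S\xi)(y)\quad\text{for }y\in X,\qquad\text{and}\qquad B(\xi):=(S\xi)'(x)\]
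belong to $\LL$. If one point $y$ is chosen in each cycle of $X$, the corresponding forms $A_y$ together with $B$ are linearly independent.
\end{lemma}

\begin{proof}
By telescoping,
\[Sf^*\xi-S\xi=\frac{\xi\circ g}{g'}-\xi.\]
The right-hand side vanishes on $X$. Near $x$ it is $O\bigl((z-x)^2\bigr)$, because $g(z)=z+O\bigl((z-x)^3\bigr)$. This proves invariance.

The form $A_y$ is a combination, with positive coefficients, of the values of $\xi$ on the cycle of $y$. The form $B$ is the sum of $\sum_{k=0}^{n-1}\xi'\bigl(f^{\circ k}(x)\bigr)$ and a combination of values of $\xi$. The values and derivatives of $\xi$ on $X$ can be prescribed freely, so independence follows.
\end{proof}

\section{Injectivity on invariant forms\label{sec:inj}}

The global part of the proof is contained in the next statement.

\begin{proposition}\label{prop:inj}
The linear map $\LL\ni\ell\mapsto\bigl(\ell(\vartheta_a),\ell(\vartheta_b)\bigr)\in\C^2$ is injective.
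\end{proposition}

For the rest of this section, we fix $\ell\in\LL$ with $\ell(\vartheta_a)=\ell(\vartheta_b)=0$. We show in three steps that $\ell=0$.

\subsection{Representing $\ell$ by residues}

\begin{lemma}\label{lem:q}
There is a meromorphic function $\phi$ on $\TT$, whose poles lie in $X$ and are at most double, such that $q:=f'\phi$ satisfies
\begin{equation}\label{eq:res}
\ell(\xi)=\sum_{y\in X}\res(q\xi,y)\quad\text{for all }\xi\in\HH,
\end{equation}
and such that $\phi$ and $q$ are $O\bigl(\ee^{-2\pi|\im z|}\bigr)$ as $|\im z|\to\infty$.
\end{lemma}

\begin{proof}
Set $L(\eta):=\ell(\eta/f')$. There are constants $r_y,s_y\in\C$ such that
\[L(\eta)=\sum_{y\in X}\bigl(r_y\,\eta(y)+s_y\,\eta'(y)\bigr).\]
By assumption, $L$ annihilates $1$ and $\sin(2\pi z)$. By invariance,
\[L(f')=\ell(1)=\ell(f^*1)=L(1)=0.\]
Since $b\neq0$, the form $L$ also annihilates $\cos(2\pi z)$, and hence $\ee^{\pm2\pi\ii z}$.

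Set $\kappa_z(u):=\pi\cot\pi(z-u)$ and
\[\phi(z):=L(\kappa_z)=\sum_{y\in X}\left(r_y\,\pi\cot\pi(z-y)+\frac{s_y\,\pi^2}{\sin^2\pi(z-y)}\right).\]
The polar part of $\phi$ at $y$ is $r_y/(z-y)+s_y/(z-y)^2$. Thus $L(\eta)$ is the sum of the residues of $\phi\eta$ on $X$, and the choice $\eta=f'\xi$ gives \eqref{eq:res}.

Finally, for $\pm\im(z-u)>0$,
\[\kappa_z(u)=\mp\pi\ii\Bigl(1+2\ee^{\pm2\pi\ii(z-u)}+2\sum_{k\geq2}\ee^{\pm2\pi\ii k(z-u)}\Bigr).\]
As functions of $u$, the first two terms are annihilated by $L$. For real $u$, the remaining series and its $u$-derivative are $O\bigl(\ee^{-4\pi|\im z|}\bigr)$. So $\phi(z)=O\bigl(\ee^{-4\pi|\im z|}\bigr)$, while $f'(z)=O\bigl(\ee^{2\pi|\im z|}\bigr)$.
\end{proof}

In particular, $q$ is integrable outside any neighborhood of $X$.

\subsection{Applying Stokes' formula}

Let $\MM$ be the space of bounded measurable functions $\nu:\TT\to\C$ which vanish near $X$. Since $f(X)=X$, this space is preserved by
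\[\nu\mapsto f^\sharp\nu:=(\nu\circ f)\,\overline{f'}/f'.\]
The $n$-th iterate of this operator is $g^\sharp\nu:=(\nu\circ g)\,\overline{g'}/g'$.

\begin{lemma}\label{lem:stokes}
For all $\nu\in\MM$,
\[\int_\TT q\,\nu=\int_\TT q\,f^\sharp\nu=\int_\TT q\,g^\sharp\nu.\]
\end{lemma}

\begin{proof}
It is enough to prove the first equality, which can then be iterated.

Suppose first that $\nu$ is smooth with compact support. Let $\xi$ be a bounded smooth function on $\TT$ with $\dbar\xi=\nu$ (see Appendix~\ref{sec:stokes}); it is holomorphic near $X$. The function
\[\psi:=q\,\xi-\phi\cdot(\xi\circ f)\]
is smooth on $\TT\ssm X$ and tends to $0$ at both ends of $\TT$. Near $X$, it equals the meromorphic function $q\cdot(\xi-f^*\xi)$, whose residues add up to $\ell(\xi)-\ell(f^*\xi)=0$. Stokes' formula \eqref{eq:stokes} therefore gives
\[0=\int_\TT\dbar\psi=\int_\TT\bigl(q\,\nu-\phi\cdot(\nu\circ f)\,\overline{f'}\bigr)=\int_\TT q\,\nu-\int_\TT q\,f^\sharp\nu.\]

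By mollifying and truncating, any $\nu\in\MM$ is the almost everywhere limit of uniformly bounded smooth functions $\nu_j$ with compact support, all vanishing on one neighborhood of $X$. The preimage of a null set by a nonconstant holomorphic map is a null set, so $f^\sharp\nu_j\to f^\sharp\nu$ almost everywhere. Dominated convergence concludes the proof.
\end{proof}

\subsection{Comparing areas}

\begin{lemma}\label{lem:area}
The function $q$ has no pole.
\end{lemma}

\begin{proof}
Suppose that $y_0\in X$ is a pole, and consider the meromorphic function
\[h:=\frac{(q\circ g)\cdot(g')^2}{q}.\]
Since $g$ has degree $2^n\geq2$ on the circle, there is a point $y_1\neq y_0$ in $\R/\Z$ with $g(y_1)=y_0$. It is not fixed by $g$, so it is not in $X$ and $q$ is holomorphic there. Also $g'(y_1)\neq0$. Hence $h$ has a pole at $y_1$, and so is not constant.

Set $\theta:=\arg h$, which is defined almost everywhere. For small $\eps>0$, let $E_\eps$ be the set of points of $\TT$ at distance greater than $\eps$ from $X$. Define $\nu\in\MM$ to be $|q|/q$ on $E_\eps$ and $0$ elsewhere. Then $q\,g^\sharp\nu$ equals $|q|\,\ee^{-\ii\theta}$ almost everywhere on $g^{-1}(E_\eps)$, and $0$ elsewhere. Taking real parts in Lemma~\ref{lem:stokes}, we get
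\[\int_{E_\eps}|q|=\int_{g^{-1}(E_\eps)}|q|\cos\theta.\]
Both sets avoid a neighborhood of $X$, so $q$ is integrable on them and
\begin{equation}\label{eq:defect}
\int_{g^{-1}(E_\eps)}|q|\,(1-\cos\theta)=\int_{g^{-1}(E_\eps)}|q|-\int_{E_\eps}|q|\leq\int_{g^{-1}(E_\eps)\ssm E_\eps}|q|.
\end{equation}

Recall that $g(y)=y$ and $g'(y)=1$ for all $y\in X$. If $z\in g^{-1}(E_\eps)\ssm E_\eps$, then for some $y\in X$,
\[|z-y|\leq\eps<|g(z)-y|\leq|z-y|+C\eps^2,\]
with $C$ independent of $z$ and $\eps$. So $z$ lies in one of the annuli $\eps-C\eps^2<|z-y|\leq\eps$. Their total area is $O(\eps^3)$, and $|q|=O(\eps^{-2})$ on them. The right-hand side of \eqref{eq:defect} is thus $O(\eps)$.

As $\eps$ decreases to $0$, the sets $g^{-1}(E_\eps)$ increase to the complement of the countable set $g^{-1}(X)$. By monotone convergence,
\[\int_\TT|q|\,(1-\cos\theta)=0.\]
So $h$ is real almost everywhere. This is absurd, since a nonconstant meromorphic function is an open map.
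\end{proof}

Lemma~\ref{lem:area} and Equation~\eqref{eq:res} give $\ell=0$, which proves Proposition~\ref{prop:inj}.

\section{Counting dimensions\label{sec:end}}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
If $X$ consists of $m\geq1$ cycles, then Lemma~\ref{lem:forms} and Proposition~\ref{prop:inj} give
\[m+1\leq\dim\LL\leq2.\]
Hence $m=1$, which is assertion (1).

Since $A_x$ and $B$ are independent, Proposition~\ref{prop:inj} also shows that the matrix
\[M:=\begin{pmatrix}A_x(\vartheta_a)&A_x(\vartheta_b)\\ B(\vartheta_a)&B(\vartheta_b)\end{pmatrix}\]
is invertible. As $g'(x)=1$ and $g''(x)=0$, Equation~\eqref{eq:chain} says that the two entries of $Mv$ are $\dot g_v(x)$ and $\dot g_v'(x)$. Assertion (2) follows.
\end{proof}

By \S\ref{sec:coords}, Theorem~\ref{theo:main} is now proved.

\appendix

\section{Stokes' formula on the cylinder\label{sec:stokes}}

Let $Y\subset\TT$ be finite and let $\psi$ be a smooth function on $\TT\ssm Y$. Assume that $\dbar\psi$ is integrable and that $\psi(z)\to0$ uniformly as $|\im z|\to\infty$. Apply Stokes' formula to $\psi\,\d z$ on $\{|\im z|\leq R\}$ with the disks of radius $\eps$ around $Y$ removed. Letting $R\to\infty$ and $\eps\to0$, we obtain
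\begin{equation}\label{eq:stokes}
\int_\TT\dbar\psi=-\frac1{2\ii}\lim_{\eps\to0}\sum_{y\in Y}\oint_{|z-y|=\eps}\psi\,\d z.
\end{equation}
When $\psi$ is meromorphic near $Y$, the right-hand side is $-\pi\sum_{y\in Y}\res(\psi,y)$.

Now let $\nu$ be a smooth function with compact support in $\TT$. The kernel $K(z):=\cot(\pi z)$ has a single pole in $\TT$, which is simple with residue $1/\pi$, and $K$ is bounded away from this pole. So $K$ is the sum of an integrable function and a bounded function, and the convolution $\xi:=K*\nu$ is smooth and bounded. Formula~\eqref{eq:stokes}, applied to $u\mapsto K(z-u)\,\nu(u)$ with $Y=\{z\}$, gives the Cauchy--Pompeiu formula
\[\dbar\xi(z)=(K*\dbar\nu)(z)=\nu(z).\]

\end{document}
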